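\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\PP}{\mathscr P\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\alh}{\widehat\alpha}
\newcommand{\beh}{\widehat\beta}
\newcommand{\one}{\mathbf 1}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codom}{\operatorname{codom}}
\newcommand{\Cong}{\operatorname{Cong}}
\newcommand{\set}[2]{\{#1:#2\}}
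\newcommand{\pfpart}[1]{\medskip\noindent{\bf #1.}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title{Congruence lattices of finite diagram monoids:\\ a short uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
East, Mitchell, Ru\v skuc and Torpey classified the congruences of the partition, planar partition, partial Brauer, Motzkin, Brauer and Jones monoids. We give a short, self-contained proof that handles the six families together. Every congruence is the intersection of a congruence of Mal$'$cev type with one of four relations defined by the actions of the monoid on its minimal ideal. The combinatorial work is reduced to two elementary lemmas on half-diagrams.
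\end{abstract}

\section{Introduction}\label{sect:intro}

The homomorphic images of a semigroup $S$ are described by its congruences, the equivalence relations on $S$ that respect multiplication. Ordered by inclusion, these form a lattice $\Cong(S)$. The model for computing such a lattice is Mal$'$cev's theorem on finite full transformation monoids \cite{Malcev}. There the congruences form a chain, and each is specified by an ideal and a normal subgroup of a symmetric group. Liber \cite{Liber} found the same pattern in the symmetric inverse monoids.

Diagram monoids provide the bases of the Brauer, Temperley--Lieb and partition algebras and their relatives \cite{Brauer,TL,Martin,Wilcox}. Their congruences were determined by East, Mitchell, Ru\v skuc and Torpey \cite{EMRT} for six families: the partition monoids $\cP_n$, the planar partition monoids $\PP_n$, the partial Brauer monoids $\PB_n$, the Motzkin monoids $\cM_n$, the Brauer monoids $\cB_n$ and the Jones (or Temperley--Lieb) monoids $\cJ_n$. In each case a chain of Mal$'$cev's kind is present, but the bottom of the lattice is thickened by between one and four diamonds.

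Two proofs of this classification are known to us. The one in \cite{EMRT} finds the generating pairs of every principal congruence, one family at a time. For Jones monoids of odd degree it needs, among other things, a sixteen-case analysis and an argument about curves in the plane. The second is due to East and Ru\v skuc \cite{ER}, and yields much more, namely the congruences of diagram categories and of all their ideals. It develops a general theory of congruences on chains of ideals and verifies its hypotheses for each kind of category. The Temperley--Lieb case again requires a substantial geometric analysis of its own.

Here we prove the whole classification by one argument. A congruence on the monoid extends to diagrams with shorter rows, so it can be studied on a smallest related pair. One lemma shortens a pair of half-diagrams while keeping them different. It controls the higher ranks and, with a connectivity argument, also shows that the action on half-diagrams of least rank has no invariant equivalences other than the two obvious ones. The rest is formal. The diamonds come from the kernels of the left and right actions on the minimal ideal, and their number is read off from the action of a symmetric group on at most three diagrams. We need no classification for any other monoid, no computation of joins, and no result from \cite{EMRT} or \cite{ER}.

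Several ingredients have earlier sources. The list of congruences is that of \cite{EMRT}. So is the device of multiplying two elements so that just one loses rank, and the parts of Section~\ref{sect:half} concerning diagrams with singletons adapt arguments from that paper. Diagram categories were brought to the problem in \cite{ER}, and congruences are written as intersections of a left and a right part in \cite{ERinf}. Factorisation into half-diagrams is standard in the theory of cellular algebras \cite{GL,Wilcox}. Connectivity of half-diagrams under local moves appears in \cite{EMRT} and, for a different purpose, in \cite{KST}. Closely related actions are studied in \cite{CEM}, where their faithfulness is deduced from the classification.

Section~\ref{sect:prelim} fixes notation, and Section~\ref{sect:cons} constructs the congruences. The classification is Theorem~\ref{thm:main} in Section~\ref{sect:main}; it comprises Theorems 5.4, 6.1, 7.3, 8.4 and 9.1 of \cite{EMRT}. Section~\ref{sect:half} proves the two combinatorial lemmas, and Section~\ref{sect:all} deduces that no congruence has been missed.

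\section{Preliminaries}\label{sect:prelim}

We recall the six families of diagrams (Subsection~\ref{sect:diagrams}), and then describe their ideals by means of half-diagrams (Subsection~\ref{sect:ideals}). See \cite{Howie} for Green's relations and other basic notions. The trivial and universal congruences are written $\Delta$ and $\nabla$, and the trivial group $\one$.

\subsection{Diagram monoids}\label{sect:diagrams}

Put $[k]=\{1,\ldots,k\}$. A \emph{diagram} from $k$ to $l$ is a set partition of the \emph{upper} vertices $1,\ldots,k$ and \emph{lower} vertices $1',\ldots,l'$. To multiply a diagram $\al$ from $k$ to $l$ by a diagram $\be$ from $l$ to $m$, identify the lower row of $\al$ with the upper row of $\be$, and record which vertices of the two outer rows are connected. This product is associative, with identities $\id_k=\set{\{i,i'\}}{i\in[k]}$. Exchanging the rows gives an involution $\al\mapsto\al^*$ with $(\al\be)^*=\be^*\al^*$.

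A block meeting both rows is a \emph{transversal}; any other is an \emph{upper} or \emph{lower block}. The number of transversals is the \emph{rank}, and the rank of a product is at most that of each factor. We write $\codom(\al)$ for the set of $i$ such that $i'$ lies in a transversal. A diagram is \emph{planar} if no two blocks cross when the vertices are placed on a circle in the order $1,\ldots,k,l',\ldots,1'$. Each of the following classes is closed under products and under ${}^*$.
\begin{center}
\begin{tabular}{l|ccc}
block sizes & arbitrary & at most $2$ & exactly $2$\\ \hline
all diagrams & $\cP$ & $\PB$ & $\cB$\\
planar diagrams & $\PP$ & $\cM$ & $\cJ$
\end{tabular}
\end{center}
Fix one of these classes $\cK$, and let $\cK(k,l)$ be the set of its diagrams from $k$ to $l$. The monoid to be studied is $S=\cK_n=\cK(n,n)$. Define
\[
(d,z,s)=\begin{cases}
(1,0,2)&\text{if $\cK$ is $\cP$, $\PP$, $\PB$ or $\cM$,}\\
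(2,1,3)&\text{if $\cK$ is $\cB$ or $\cJ$, and $n$ is odd,}\\
(2,0,4)&\text{if $\cK$ is $\cB$ or $\cJ$, and $n$ is even.}
\end{cases}
\]
We assume throughout that $n\geq s$. This is the range covered in \cite{EMRT}: $n\geq2$ if $d=1$, and $n\geq3$ if $d=2$. From now on \emph{all row lengths belong to $Q=\{z,z+d,\ldots,n\}$}, and hence so do all ranks.

The number $s$ is the least $k\in Q$ with $|\cK(z,k)|>1$. Indeed, $\cK(z,s)$ consists of the two partitions of two vertices if $d=1$, the three matchings of four vertices if $\cK=\cB$, and the two planar matchings of four vertices if $\cK=\cJ$.

\subsection{Half-diagrams and ideals}\label{sect:ideals}

A \emph{half-diagram} is an element of $\cK(q,l)$ of rank $q$. These form a set $\cH(q,l)$, which is non-empty for $q\leq l$. Each upper vertex of $b\in\cH(q,l)$ has a transversal to itself, so
\[
bb^*=\id_q.
\]
In particular, half-diagrams can be cancelled on the right. The group $G_q=\cH(q,q)$ is trivial in the planar classes and is the symmetric group $\cS_q$ in the others; here $g^*=g^{-1}$. It acts on $\cH(q,l)$ by left multiplication, renumbering the upper vertices. Two half-diagrams are in the same orbit exactly when they have the same lower blocks and their transversals have the same lower parts. (In the planar classes the numbering is forced by the order of these parts.)

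\begin{lemma}\label{lem:factor}
The elements of $\cK(k,l)$ of rank $q$ are the products $a^*b$ with $a\in\cH(q,k)$ and $b\in\cH(q,l)$. The pair $(a,b)$ is unique up to replacement by $(ga,gb)$ with $g\in G_q$.
\end{lemma}

\begin{proof}
Let $\al$ have transversals $A_i\cup B_i'$, where $\min A_1<\cdots<\min A_q$. Let $a^*$ consist of the upper blocks of $\al$ and the sets $A_i\cup\{i'\}$, and let $b$ consist of the lower blocks of $\al$ and the sets $\{i\}\cup B_i'$. Then $\al=a^*b$, and both factors satisfy the condition on block sizes. If $\al$ is planar, then also $\min B_1<\cdots<\min B_q$, so both factors arise from $\al$ by deleting vertices and are planar. Conversely, the blocks of any product $a^*b$ of half-diagrams are related to those of $a$ and $b$ in this way, so only the numbering of the transversals can be varied.
\end{proof}

Let $J_q$ and $I_q$ be the sets of elements of $S$ of rank equal to $q$ and at most $q$, respectively. If $a^*b\in J_p$ and $a_1^*b_1\in J_q$ with $p\leq q$, then for any $e\in\cH(p,q)$ we have
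\[
a^*b=(a^*ea_1)(a_1^*b_1)(b_1^*e^*b).
\]
Hence the $J_q$ are the $\mathscr J$-classes of $S$, and the $I_q$ are its ideals.

Every element of $\cK(z,l)$ is a half-diagram, and $xy^*=\id_z$ for all $x,y\in\cK(z,l)$. Put $X=\cK(z,n)$. The minimal ideal
\[
M=I_z=\set{x^*y}{x,y\in X}
\]
is then a rectangular band, with product $(x^*y)(u^*v)=x^*v$. Its elements $x^*y$ and $u^*v$ are $\mathscr L$-related when $y=v$, and $\mathscr R$-related when $x=u$.

\section{Congruences from ideals, normal subgroups and actions}\label{sect:cons}

We construct two families of congruences, a chain and a diamond, and compute their intersections.

\begin{defn}\label{defn:level}
A \emph{level} is a pair $C=(r,N)$, where $r\in Q$ and $N$ is a normal subgroup of $G_{r+d}$; when $r=n$ we take $N=\one$. Levels are ordered first by $r$ and then by inclusion of $N$. They form a chain, since the normal subgroups of a finite symmetric group do. Put
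\[
\nu_N=\set{(a^*b,a^*gb)}{a,b\in\cH(r+d,n),\ g\in N}\qquad\text{and}\qquad R_C=\Delta\cup\nu_N\cup(I_r\times I_r),
\]
with $\nu_N$ empty if $r=n$.
\end{defn}

\begin{lemma}\label{lem:R}
Each $R_C$ is a congruence on $S$ that is invariant under ${}^*$. If $C\leq C'$, then $R_C\sub R_{C'}$.
\end{lemma}

\begin{proof}
We may assume $r<n$. Put $q=r+d$, and choose a representative of each orbit in $\cH(q,n)$. By Lemma~\ref{lem:factor}, each element of $J_q$ is uniquely of the form $a^*gb$ with $a,b$ representatives and $g\in G_q$. As $N$ is normal, $\nu_N$ consists of the pairs $(a^*gb,a^*hb)$ with $gN=hN$. So $R_C$ is an equivalence.

Let $(a^*b,a^*gb)\in\nu_N$ and $\ga\in S$. The pair $(a^*b\ga,a^*gb\ga)$ lies in $\nu_N$ if $b\ga$ has rank $q$, and in $I_r\times I_r$ if not. So $R_C$ is right compatible. It is invariant under ${}^*$ because $(a^*gb)^*=b^*g^{-1}a$, and is therefore left compatible too. The last claim holds because $\nu_N\sub J_q\times J_q$.
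\end{proof}

\begin{defn}\label{defn:theta}
Let $\Theta=\{\nabla,\lam,\rho,\mu\}$, where $\mu=\lam\cap\rho$ and
\[
\lam=\set{(\al,\be)}{x\al=x\be\text{ for all }x\in X},\qquad
\rho=\set{(\al,\be)}{\al x^*=\be x^*\text{ for all }x\in X}.
\]
\end{defn}

Being kernels of actions of $S$, the relations $\lam$ and $\rho$ are congruences, and ${}^*$ exchanges them. On $M$ the relations $\lam,\rho,\mu$ restrict to $\mathscr L,\mathscr R$ and equality. Since $|X|\geq2$, the four members of $\Theta$ form a diamond under inclusion, and so do their restrictions to $M$.

\begin{defn}\label{defn:low}
Let $N_0$ be the kernel of the action of $G_s$ on $\cK(z,s)$ by right multiplication. A level $C$ is \emph{low} if $C\leq(s-d,N_0)$. For a low level $C$ put
\[
\lam_C=R_C\cap\lam,\qquad \rho_C=R_C\cap\rho,\qquad \mu_C=R_C\cap\mu.
\]
\end{defn}

The group $\cS_2$ fixes both partitions of two vertices. For $\cK=\cB$, the group $\cS_s$ induces all six permutations of the three matchings, with trivial kernel if $s=3$, and with kernel the Klein four-group $K$ if $s=4$. This gives Table~\ref{tab:low}. As in \cite{EMRT}, a subscript $(r,N)$ may be shortened to $r$ if $N=\one$, and to $N$ otherwise.

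\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}\hline
Monoid & $N_0$ & Low levels\\ \hline
$\cP_n$, $\PB_n$ & $\cS_2$ & $(0,\one)<(1,\one)<(1,\cS_2)$\\
$\PP_n$, $\cM_n$ & $\one$ & $(0,\one)<(1,\one)$\\
$\cB_n$, $n$ even & $K$ & $(0,\one)<(0,\cS_2)<(2,\one)<(2,K)$\\
$\cJ_n$, $n$ even & $\one$ & $(0,\one)<(2,\one)$\\
$\cB_n$, $\cJ_n$, $n$ odd & $\one$ & $(1,\one)$\\ \hline
\end{tabular}
\caption{The low levels of the six families.}
\label{tab:low}
\end{table}

Let $\al=a^*b\in S$ have rank $q<s$, and let $y$ be the only element of $\cK(z,q)$. Put $\alh=(ya)^*(yb)\in M$. For $x\in X$ we have $xa^*=y$, so $x\al=yb=x\alh$; dually $\al x^*=\alh x^*$. Thus \emph{$\alh$ is the unique element of $M$ that is $\mu$-related to $\al$}. As $\mu$ is a congruence, $\al\mapsto\alh$ is a \emph{retraction} $I_{s-d}\to M$, that is, a homomorphism fixing $M$ pointwise. When $d=1$ it cuts the transversal of a diagram of rank $1$ in two. When $d=2$ it replaces the transversals of a diagram of rank $2$ by an upper and a lower block.

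\begin{lemma}\label{lem:order}
Let $C=(r,N)$ be a level and let $\theta\in\Theta$.
\begin{itemize}
\item[\emph{(i)}] If $C$ is low, then $R_C\cap\theta=\Delta\cup\nu_N\cup\set{(\al,\be)\in I_r\times I_r}{(\alh,\beh)\in\theta}$.
\item[\emph{(ii)}] Suppose $C$ is low or $\theta=\nabla$. For any level $C'$ and any $\theta'\in\Theta$, we have $R_C\cap\theta\sub R_{C'}\cap\theta'$ if and only if $C\leq C'$ and $\theta\sub\theta'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The group $N$ acts trivially on $\cK(z,r+d)$, so $xa^*gb=xa^*b$ for $x\in X$, $g\in N$ and $a,b\in\cH(r+d,n)$. Hence $\nu_N\sub\lam$, and applying ${}^*$ gives $\nu_N\sub\mu\sub\theta$. The formula follows, since $(\al,\alh)\in\mu$ for all $\al\in I_r$.

(ii) Only the forward implication needs proof. Restricting to $M$ gives $\theta\sub\theta'$. Write $C'=(r',N')$. The congruence $R_C\cap\theta$ relates each element of $J_r$ to an element of $M$, whereas $R_{C'}$ preserves ranks above $r'$. So $r\leq r'$. It also contains $\nu_N$, so $N\sub N'$ if $r=r'$.
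\end{proof}

\section{The congruence lattices}\label{sect:main}

To state the classification in full we recall some terminology from \cite{EMRT}. An \emph{IN-pair} $(I,\overline N)$ consists of a proper ideal $I$ and a normal subgroup $\overline N$ of a maximal subgroup in the $\mathscr J$-class $J$ immediately above $I$; one maximal subgroup is fixed in each $\mathscr J$-class. The pair is \emph{proper} if $\overline N$ is non-trivial. It is \emph{retractable} if there is a retraction $I\to M$ and $|m\overline N|=|\overline Nm|=1$ for all $m\in M$. A \emph{$*$-congruence} is a congruence invariant under ${}^*$.

Fix $b_q\in\cH(q,n)$ for each $q\in Q$. The map $w\mapsto b_q^*wb_q$ is an isomorphism from $\cK(q,q)$ onto $eSe$, where $e=b_q^*b_q$. So $b_q^*G_qb_q$ is a maximal subgroup in $J_q$, and we use this one.

\begin{thm}\label{thm:main}
Let $S$ be $\cP_n$, $\PB_n$, $\PP_n$ or $\cM_n$ with $n\geq2$, or $\cB_n$ or $\cJ_n$ with $n\geq3$.
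\begin{itemize}
\item[\emph{(i)}] The ideals of $S$ are the $I_q$ with $q\in Q$. The IN-pairs correspond to the levels $(r,N)$ with $r<n$, and the proper ones to those with $N\neq\one$.
\item[\emph{(ii)}] The retractable IN-pairs correspond to the low levels, listed in Table~\ref{tab:low}.
\item[\emph{(iii)}] The congruences of $S$ are the $R_C$ for all levels $C$, together with $\lam_C$, $\rho_C$ and $\mu_C$ for the low levels $C$. No two of these coincide.
\item[\emph{(iv)}] The lattice $\Cong(S)$ is the direct product of the chain of low levels with the diamond $\Theta$, with the chain of the remaining $R_C$ placed above it; see Figure~\ref{fig:lattice}.
\item[\emph{(v)}] The $*$-congruences of $S$ are the $R_C$ and the $\mu_C$.
\end{itemize}
\end{thm}

\begin{proof}
The ideals were found in Subsection~\ref{sect:ideals}. The level $(r,N)$ corresponds to $(I_r,\overline N)$, where $\overline N=b_{r+d}^*Nb_{r+d}$. This proves (i).

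For (ii), suppose $f:I_r\to M$ is a retraction. For $\al\in I_r$ and $x\in X$ we have $x^*x\al=(x^*x\al)f=x^*x(\al f)$, so $x\al=x(\al f)$ is independent of $x$. Taking $\al=b_r^*b_r$ and $x=yb_r$ shows that $yb_r$ is independent of $y\in\cK(z,r)$. Hence $r<s$. Conversely, if $r<s$ then $\al\mapsto\alh$ is a retraction of $I_r$. Since $Xb_{r+d}^*=\cK(z,r+d)$, the condition on $\overline N$ says that $N$ acts trivially on $\cK(z,r+d)$. This is automatic if $r+d<s$, and means $N\sub N_0$ if $r+d=s$.

The relations in (iii) are congruences by Section~\ref{sect:cons}. Lemma~\ref{lem:order}(ii) shows that they are distinct and ordered as in (iv). The involution fixes $R_C$ and $\mu_C$ and exchanges $\lam_C$ with $\rho_C$, so (v) follows from (iii). It remains to show that there are no other congruences, and this is Proposition~\ref{prop:all} below.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.8,yscale=.5,
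  every node/.style={rounded corners,draw,inner sep=3pt}]
\foreach \k/\lab in {0/0,1/1,2/{\mathcal S_2}} {
  \node (m\k) at (-3*\k,2*\k) {$\mu_{\lab}$};
  \node (l\k) at (-3*\k,2*\k+2) {$\lambda_{\lab}$};
  \node (r\k) at (3-3*\k,2*\k+2) {$\rho_{\lab}$};
  \node (R\k) at (3-3*\k,2*\k+4) {$R_{\lab}$};
  \draw (m\k)--(l\k)--(R\k)--(r\k)--(m\k);
}
\draw (m0)--(m1)--(m2) (l0)--(l1)--(l2) (r0)--(r1)--(r2) (R0)--(R1)--(R2);
\node (A) at (-3,10) {$R_2$};
\node (B) at (-3,12.5) {$R_n=\nabla$};
\draw (R2)--(A);
\draw[dotted,thick] (A)--(B);
\end{tikzpicture}
\caption{The congruence lattice of $\cP_n$ and of $\PB_n$. For the other monoids the picture has the same form, with one diamond for each low level in Table~\ref{tab:low}.}
\label{fig:lattice}
\end{figure}

These are the congruences of the same names in \cite{EMRT}. There $\nu_N$ is defined, for $q=r+d$, as the set of pairs $(\ga b_q^*gb_q\de,\ga b_q^*hb_q\de)$ in $J_q\times J_q$ with $g,h\in N$ and $\ga,\de\in S$. Such a pair has rank $q$ exactly when $b_q\ga^*$ and $b_q\de$ are half-diagrams, and all of $\cH(q,n)$ arises in this way, so the definitions agree. The relations $\lam_C,\rho_C,\mu_C$ are defined there by the formula in Lemma~\ref{lem:order}(i).

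The description of the principal congruences, from which the earlier proof proceeds, is now a consequence.

\begin{cor}\label{cor:principal}
The congruence generated by a pair $(\al,\be)$ is $R_C\cap\theta$, where $C$ is the least level with $(\al,\be)\in R_C$, and $\theta$ is the least member of $\Theta$ containing $(\al,\be)$. The non-principal congruences are $R_C$, $\lam_C$ and $\rho_C$ for the low levels $C=(r,N)$ with $N\neq\one$. Each of these is generated by two pairs.
\end{cor}

\begin{proof}
The first claim holds because every congruence has the form $R_{C'}\cap\theta'$. If $C$ is not low, then $R_C$ is generated by any of its pairs lying outside the preceding member of the chain. Now let $C=(r,N)$ be low and $\theta\in\Theta$. If $N=\one$, choose $\al\in J_r$ and $\be\in M$ so that $\theta$ is the least member of $\Theta$ containing $(\alh,\be)$. Then $(\al,\be)$ generates $R_C\cap\theta$. If $N\neq\one$, then $N$ is $\cS_2$ or $K$, a minimal normal subgroup, so any pair in $\nu_N\sm\Delta$ generates $\mu_C$. For $\theta\neq\mu$, Lemma~\ref{lem:order} shows that $R_C\cap\theta=(R_r\cap\theta)\cup\mu_C$ is a union of two strictly smaller principal congruences.
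\end{proof}

\section{Two lemmas on half-diagrams}\label{sect:half}

We use two kinds of diagram to shorten a row. For $d=1$ and $T\sub[l]$, let $t_T\in\cK(l,|T|)$ join the points of $T$, in order, to the lower vertices, and leave the other upper vertices as singletons. Right multiplication by $t_T$ deletes the lower vertices outside $T'$.

For either value of $d$, call $D\sub[l]$ \emph{admissible} if $|D|=d$ and, when $\cK=\cJ$, the two points of $D$ are adjacent. For such $D$, let $c_D\in\cK(l,l-d)$ have the upper block $D$ and join the other upper vertices, in order, to the lower vertices. When $d=2$ every vertex has a \emph{partner} in its block. Right multiplication by $c_{\{i,j\}}$ then deletes $i'$ and $j'$ and, unless they formed a block, joins their partners. The rank drops exactly when both partners are upper vertices. In describing such a product we keep the old names of the surviving vertices.

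\begin{lemma}\label{lem:reduce}
Let $a,b\in\cH(q,l)$ with $G_qa\neq G_qb$, and suppose that $q>z$ or $l>s$. Then there exist $m<l$ and $t\in\cK(l,m)$ such that $G_qat\neq G_qbt$ and at least one of $at,bt$ has rank $q$.
\end{lemma}

\begin{proof}
We have $l>q$, since $\cH(q,q)$ is a single orbit. Note that it suffices to make exactly one of $at,bt$ have rank $q$.

\pfpart{Case 1} Suppose $d=1$ and $q=0$, so $l>2$. Some $i',j'$ share a block in just one of $a,b$. Take $t=t_{\{i,j\}}$.

\pfpart{Case 2} Suppose $d=1$ and $q\geq1$. Call $T\sub[l]$ a \emph{section} of $a$ if $|T|=q$ and $T'$ meets every transversal of $a$. For $|T|=q$, this is equivalent to $\rank(at_T)=q$. So we may assume that $a$ and $b$ have the same sections. The sections cover the codomain, and two distinct points of the codomain belong to the same transversal exactly when no section contains both. Hence the transversals of $a$ and $b$ have the same lower parts, and their lower blocks must differ. Exchanging $a$ and $b$ if necessary, there are $i,j$ outside the common codomain such that $i',j'$ share a block of $a$ but not of $b$.

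Choose a section $T$ and a point $k\in T$. In the planar classes no point of $T$ lies between $i$ and $j$. There we choose $k$, and name $i$ and $j$, so that $i$ lies between $k$ and $j$, and no point of $T$ lies strictly between $k$ and $j$. Form $t\in\cK(l,q)$ from $t_{(T\sm\{k\})\cup\{j\}}$ by merging the singletons $\{k\}$ and $\{i\}$. In $at$, the transversal of $a$ containing $k'$ continues through $i$ and $j$ to the lower row, and the others continue through $T\sm\{k\}$. So $at$ has rank $q$. The block of $b$ containing $j'$ is a lower block avoiding $T'$ and $i'$. So $bt$ has a lower singleton, and its rank is less than $q$.

\pfpart{Case 3} Suppose $\cK=\cB$ and $q\geq2$. If the codomains differ, choose $i\in\codom(a)\sm\codom(b)$ and another point $j\in\codom(a)$. Then $c_{\{i,j\}}$ lowers the rank of $a$ but not of $b$. If the codomains agree, some $i'$ lies in different lower blocks $\{i',u'\}$ of $a$ and $\{i',v'\}$ of $b$. Choose $j$ in the codomain and put $t=c_{\{i,j\}}$. Both $at$ and $bt$ have rank $q$. Their codomains differ, since $j$ has been replaced by $u$ in one and by $v$ in the other.

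\pfpart{Case 4} Suppose $\cK=\cJ$, or that $\cK=\cB$ and $q\leq1$. Then $G_q$ is trivial. The hypothesis gives $q+l\geq6$, so $b$ has at least three blocks.

First suppose $a$ and $b$ have no common block. Choose a lower block $D'$ of $a$ with $D$ admissible; for $\cK=\cJ$ a shortest lower block will do. Then $ac_D$ is $a$ with this block removed, and has rank $q$. Some block of $b$ avoids $D'$. It is a block of $bc_D$ but not of $ac_D$.

Now suppose $a$ and $b$ have a common block. Every block contains a lower vertex, so some but not all lower vertices have the same partner in $a$ and $b$. Choose adjacent $i,j$ such that $j'$ has the same partner $v$ in both, while $i'$ has partners $u_a\neq u_b$. Put $t=c_{\{i,j\}}$. Then $\{v,u_a\}$ is a block of $at$ and $\{v,u_b\}$ is a block of $bt$, so $at\neq bt$. If both ranks dropped, then $v,u_a,u_b$ would be upper vertices, so that $q\geq2$ and $\cK=\cJ$. But in a planar half-diagram, transversals with adjacent lower ends have adjacent upper ends, in the same order. This would give $u_a=v+i-j=u_b$, a contradiction.
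\end{proof}

\begin{lemma}\label{lem:connect}
Suppose each set $\cK(z,l)$ carries an equivalence $\approx$, and that $x\approx y$ implies $xt\approx yt$ for all $t\in\cK(l,m)$. Then on $X$ the relation $\approx$ is either equality or universal.
\end{lemma}

\begin{proof}
Suppose it is not equality, and let $l$ be least such that two distinct elements of $\cK(z,l)$ are related. Then $l\geq s$, and Lemma~\ref{lem:reduce} gives $l=s$. The set $\cK(z,s)$ has two elements, or has three on which $G_s$ induces every permutation. So it is a single class.

\pfpart{Case 1} Suppose $d=1$. Let $x\in X$ have a non-singleton block. Let $i'$ be the leftmost vertex lying in such a block, and call its block $B$. Form $t\in\cK(2,n)$ from $x$ by replacing $B$ with the transversals $\{1,i'\}$ and $\{2\}\cup(B\sm\{i'\})$. If $x$ is planar then so is $t$: by the choice of $i'$, any other block with vertices on both sides of a vertex of $B$ would cross $B$. Multiplying the two elements of $\cK(0,2)$ by $t$ gives $x$, and $x$ with $i'$ split off as a singleton. These are therefore related. Repeating, we relate $x$ to the partition into singletons.

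\pfpart{Case 2} Suppose $d=2$. We show by induction on $l\geq s$ that $\cK(z,l)$ is a single class. Let $l>s$, so $l\geq5$. For admissible $D\sub[l]$, let $Y_D$ be the set of elements of $\cK(z,l)$ with the block $D'$. These sets cover $\cK(z,l)$, and $Y_D=\cK(z,l-2)c_D^*$ lies in one class by induction. If $D$ and $E$ are disjoint, then $Y_D$ meets $Y_E$: insert both blocks into any element of $\cK(z,l-4)$. It remains to link any two admissible pairs by a sequence in which consecutive pairs are disjoint. For $\cK=\cB$, two intersecting pairs both avoid a third. For $\cK=\cJ$, each adjacent pair avoids one of the disjoint pairs $\{1,2\}$ and $\{4,5\}$.
\end{proof}

\section{Completeness of the list}\label{sect:all}

Fix a congruence $\xi$ on $S$. For $u,v\in\cK(k,l)$, define
\[
u\approx v\quad\Longleftrightarrow\quad(\ga u\de,\ga v\de)\in\xi\ \text{ for all $\ga\in\cK(n,k)$ and $\de\in\cK(l,n)$.}
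\]
This is an equivalence on each $\cK(k,l)$, it is preserved by multiplication on both sides, and on $S$ it equals $\xi$. Say that $q\in Q$ \emph{collapses} if $\id_q\approx w$ for some $w\in\cK(q,q)$ of rank less than $q$. In that case every diagram $a^*b$ of rank $q$ is related to the diagram $a^*wb$ of smaller rank. Conversely,
\begin{equation}\label{eq:collapse}
\text{if $u\approx v$ and $\rank(v)<\rank(u)=q$, then $q$ collapses,}
\end{equation}
since $u=a^*b$ gives $\id_q=aub^*\approx avb^*$. The same ranks collapse for the congruence $\set{(\al^*,\be^*)}{(\al,\be)\in\xi}$, so each statement below has a left-right dual.

\begin{lemma}\label{lem:rigid}
Suppose $q>z$ does not collapse. If $b\in\cH(q,l)$ and $b\approx v$, then $v\in G_qb$.
\end{lemma}

\begin{proof}
Take a counterexample with $l$ least. By \eqref{eq:collapse}, $v$ is a half-diagram. Lemma~\ref{lem:reduce} gives $bt\approx vt$ in different orbits, with a shorter lower row, and with one of them a half-diagram. This is a smaller counterexample.
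\end{proof}

\begin{lemma}\label{lem:descend}
Suppose $\id_q\approx w$ for some $w\neq\id_q$. If $p=q-d$ exceeds $z$, then $p$ collapses.
\end{lemma}

\begin{proof}
Suppose $p$ does not collapse. For each admissible $D\sub[q]$ we have $c_D^*\in\cH(p,q)$ and $c_D^*\approx c_D^*w$. So Lemma~\ref{lem:rigid} gives
\[
c_D^*w\in G_pc_D^*.
\]
Suppose $w=a^*b$ has rank less than $q$. As $c_D^*w$ has rank $p$, so does $w$, and $c_D^*a^*\in G_p$. Thus $G_pc_D^*=G_pb$ for every admissible $D$. This is impossible, because $D'$ is the only lower block of $c_D^*$, and there are at least two choices of $D$.

Hence $w$ is a non-identity permutation. In particular $\cK$ is not planar, so all subsets of size $d$ are admissible. Comparing lower blocks shows that $w$ maps each of them to itself. Since $0<d<q$, this forces $w=\id_q$, a contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}.

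\begin{prop}\label{prop:all}
We have $\xi=R_C\cap\theta$ for some level $C$ and some $\theta\in\Theta$, where $C$ is low or $\theta=\nabla$.
\end{prop}

\begin{proof}
Let $r$ be the largest rank that collapses, or $r=z$ if there is none. By Lemma~\ref{lem:descend}, every $q\in Q$ with $z<q\leq r$ collapses. Therefore
\begin{equation}\label{eq:bottom}
\text{every diagram of rank at most $r$ is related to a diagram of rank $z$.}
\end{equation}
Let $N$ be the normal subgroup $\set{g\in G_{r+d}}{g\approx\id_{r+d}}$, or $N=\one$ if $r=n$. Put $C=(r,N)$, and note that $\nu_N\sub\xi$. Define
\[
\theta=\set{(\al,\be)\in S\times S}{x\al\approx x\be\text{ and }\al x^*\approx\be x^*\text{ for all }x\in X}.
\]
Clearly $\xi\sub\theta$. By Lemma~\ref{lem:connect}, the first condition in this definition describes $\lam$ or $\nabla$. Dually, the second describes $\rho$ or $\nabla$. So $\theta\in\Theta$.

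\pfpart{Step 1} We show that $\xi\sub R_C$. Let $(\al,\be)\in\xi\sm\Delta$ with $q=\rank(\al)\geq\rank(\be)$. We may assume $q>r$, so $q$ does not collapse, and $\rank(\be)=q$ by \eqref{eq:collapse}. Write $\al=a^*b$ and $\be=a_1^*b_1$. Then $b=a\al\approx(aa_1^*)b_1$, and Lemma~\ref{lem:rigid} gives $(aa_1^*)b_1\in G_qb$. Comparing ranks gives $aa_1^*\in G_q$, so $b_1\in G_qb$. Dually, $a_1\in G_qa$. Thus $\be=a^*gb$ for some $g\in G_q\sm\{\id_q\}$, and
\[
g=a\be b^*\approx a\al b^*=\id_q.
\]
By Lemma~\ref{lem:descend}, $q-d$ equals $z$ or collapses. Either way $q-d\leq r$. So $q=r+d$, $g\in N$ and $(\al,\be)\in\nu_N$.

\pfpart{Step 2} We show that $R_C\cap\theta\sub\xi$. Since $\Delta\cup\nu_N\sub\xi$, it suffices to consider $(\al,\be)\in\theta$ with $\al,\be\in I_r$. Fix $x\in X$. By \eqref{eq:bottom} we have $\al\approx m$ for some $m\in M$, and so $\al\approx m=mx^*xm\approx\al x^*x\al$. The same holds for $\be$, whence
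\[
\al\approx(\al x^*)(x\al)\approx(\be x^*)(x\be)\approx\be.
\]
Steps 1 and 2 give $\xi=R_C\cap\theta$.

\pfpart{Step 3} Suppose $\theta\neq\nabla$; we show that $C$ is low. By Lemma~\ref{lem:connect} and duality, we may assume that $\approx$ is equality on $X$. It is then equality on $\cK(z,s)$, as we may multiply by an element of $\cH(s,n)$ and cancel. If $r\geq s$, then \eqref{eq:bottom} gives $\id_s\approx u^*v$ for some $u,v\in\cK(z,s)$. Every $y\in\cK(z,s)$ then satisfies $y\approx yu^*v=v$, contrary to $|\cK(z,s)|>1$. So $r\leq s-d$. If $r=s-d$, then for $g\in N$ and $y\in\cK(z,s)$ we have $yg\approx y$, and hence $yg=y$. Thus $N\sub N_0$.
\end{proof}

\end{document}
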